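\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\code}{\mathcal{D}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{A Short Proof of the $12/29$ Lower Bound for\\
Identifying Codes in the Infinite Hexagonal Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $\code$ of vertices in a graph is an identifying code if the closed
neighborhoods of the vertices meet $\code$ in nonempty, pairwise different
sets. Cranston and Yu proved that in the infinite hexagonal grid such a code
has density at least $12/29$. We give a short, self-contained proof of their
theorem. It uses four discharging rules and one configuration of three
hexagons. It needs neither a computer nor a classification of the components
of the code.
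\end{abstract}

\section{Introduction}

To locate a faulty processor in a network, Karpovsky, Chakrabarty, and
Levitin~\cite{KCL} proposed the following notion. Given a graph $G$ and a set
$\code\subseteq V(G)$, write $I(v)=N[v]\cap\code$, where $N[v]$ consists of
$v$ and its neighbors. The set $\code$ is an \emph{identifying code} if the
sets $I(v)$ are nonempty and pairwise distinct.

For the infinite hexagonal grid $H$, the least possible density of an
identifying code is still unknown (see~\cite{Sam} for a recent account). The
lower bound $2/5$ of~\cite{KCL} was raised to $16/39$ by Cohen, Honkala,
Lobstein, and Z\'emor~\cite{CHLZ}, and then to $12/29$ by Cranston and
Yu~\cite{CrY}. Cukierman and Yu~\cite{CuY} reached $5/12$ by a considerably
longer case analysis, and Stolee~\cite{Sto} obtained $23/55$ by a
computer-generated argument. The best upper bound, $53/126$, is due to Salo
and T\"orm\"a~\cite{ST}. This paper gives a short proof of the bound $12/29$.

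Fix an identifying code $\code$ for $H$, and let $d(x)$ be the number of
neighbors of a vertex $x$ that lie in $\code$. The components of $H[\code]$
are called \emph{clusters}. A vertex $v\in\code$ is a \emph{1-cluster} if
$d(v)=0$ and a \emph{leaf} if $d(v)=1$. We begin with three standard
observations.

\begin{prop}\label{basic}
{\rm(a)} Every neighbor $x$ of a 1-cluster has $d(x)\ge2$.
{\rm(b)} No two leaves are adjacent.
{\rm(c)} Every leaf has a neighbor $x\notin\code$ with $d(x)\ge2$.
\end{prop}

\begin{proof}
Otherwise two vertices have the same set $I$: in (a) the 1-cluster and $x$,
in (b) the two leaves, and in (c) the two neighbors of the leaf outside
$\code$.
\end{proof}

To see what else is needed, give each code vertex charge $34$ and every other
vertex charge $-24$. The bound $12/29=24/58$ says that the average charge is
nonnegative. Suppose that each vertex outside $\code$ collects $24$ in equal
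parts from its neighbors in $\code$. Then a 1-cluster is short by at most $2$,
while a cluster with three vertices has at least $6$ to spare.

Cranston and Yu let a 1-cluster draw on a large cluster within distance three.
They must then count the clusters near each large cluster, which leads to
separate analyses of open, closed, and paired 3-clusters, of two shapes of
4-cluster, and of larger clusters. We instead overpay the 1-clusters at
distance two, giving them $3$ rather than $2$, and let them pass the extra
unit on. With this change the charges can be checked one vertex at a time, and
the size and shape of a cluster, finite or infinite, play no role.

Several ingredients are borrowed. The equal split above, the notion of a
crowded 1-cluster, and the forcing argument in our Lemma~\ref{link} appear
in~\cite{CrY}. Our poor vertices are a variant of the very poor 1-clusters
of~\cite{CuY}, and the two cases of our Lemma~\ref{two} correspond to the
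symmetric and asymmetric orientations there. The term ``shoulder'' and the
idea of relaying charge through a shoulder also appear in~\cite{CuY}. (The
words ``poor'' and ``needy'' have other meanings in those papers.) We use no
result of either paper without proof.

Formally, let $V_r$ be the ball of radius $r$ about a fixed vertex of $H$. The
\emph{density} of $\code$ is
\[
\limsup_{r\to\infty}\frac{|\code\cap V_r|}{|V_r|}.
\]
Our rules move bounded amounts of charge over distance at most four, so they
change the total charge of $V_r$ by $O(r)$. If every final charge is
nonnegative, then $58|\code\cap V_r|-24|V_r|\ge -O(r)$. Since $|V_r|$ grows
quadratically, the density is then at least $12/29$.

Section~2 gives the rules and checks the final charges, using four short
structural lemmas. Section~3 proves these lemmas.

\section{Main Result}

We often use the fact that two vertices at distance two in $H$ have exactly
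one common neighbor and lie on exactly one common face.

The \emph{partners} of a 1-cluster $v$ are the code vertices at distance two
from $v$. We call $v$ \emph{crowded} if it has a neighbor $x$ with $d(x)=3$.
By Proposition~\ref{basic}(a), an uncrowded 1-cluster $v$ has exactly three
partners $y_1,y_2,y_3$, and the sets $I(x)$ of its three neighbors are
$\{v,y_1\}$, $\{v,y_2\}$, $\{v,y_3\}$. A vertex is \emph{poor} if it is an
uncrowded 1-cluster and all its partners are 1-clusters. A \emph{triangle} is
a set of three 1-clusters on a common face; any two of them are partners.

A \emph{link} is a face that contains exactly two code vertices, where these
are 1-clusters at distance two. Given a link and one of its code vertices $v$,
we always use the labels of Fig.~1: the link is $hpvxv'p'$, its other code
vertex is $v'$, and the other two faces at $h$ are $hpwtsu$ and $hp'w't's'u$.

\begin{figure}[htb]
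\centering
\begin{tikzpicture}[x=0.953cm,y=1.1cm]
\fill[black!10] (0,0)--(-1,.5)--(-1,1.5)--(0,2)--(1,1.5)--(1,.5)--cycle;
\draw (0,0)--(-1,.5)--(-1,1.5)--(0,2)--(1,1.5)--(1,.5)--cycle;
\draw (-1,.5)--(-2,0)--(-2,-1)--(-1,-1.5)--(0,-1)--(0,0);
\draw (1,.5)--(2,0)--(2,-1)--(1,-1.5)--(0,-1);
\foreach \a/\b in {-1/1.5, 1/1.5, -2/0, 2/0, 0/-1}
  \fill (\a,\b) circle (3.5pt);
\foreach \a/\b in {0/0, -1/.5, 1/.5, 0/2}
  \draw[fill=white] (\a,\b) circle (3.5pt);
\node[above=3pt] at (0,2) {$x$};
\node[above=3pt] at (0,0) {$h$};
\node[below=3pt] at (0,-1) {$u$};
\node[left=3pt] at (-1,1.5) {$v$};
\node[right=3pt] at (1,1.5) {$v'$};
\node[above left=1pt] at (-1,.5) {$p$};
\node[above right=1pt] at (1,.5) {$p'$};
\node[left=3pt] at (-2,0) {$w$};
\node[right=3pt] at (2,0) {$w'$};
\node[left] at (-2,-1) {$t$};
\node[right] at (2,-1) {$t'$};
\node[below] at (-1,-1.5) {$s$};
\node[below] at (1,-1.5) {$s'$};
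\end{tikzpicture}

\smallskip
\parbox{0.85\textwidth}{\small Fig.~1: A link (shaded). Black vertices are in
$\code$ (see Lemma~\ref{link}), white vertices are not, and unmarked vertices
may or may not be.}
\end{figure}

We say that $s$ \emph{sponsors} the link \emph{through} $t$ if
\[
s\in\code\quad\text{and}\quad\max\{|I(s)|,|I(t)|\}\ge3.
\]
The same definition applies to $s'$ and $t'$. A poor vertex $v$ is
\emph{needy} if no link containing $v$ has a sponsor. In that case, for each
link containing $v$, we call the vertex $w$ a \emph{shoulder} of $v$. The
\emph{helpers} of a needy vertex $v$ are its shoulders together with the other
members of any triangle containing $v$.

\begin{theorem}[Cranston and Yu~\cite{CrY}]\label{main}
Every identifying code for the infinite hexagonal grid has density at least
$12/29$.
\end{theorem}

\begin{proof}
Give charge $34$ to each vertex in $\code$ and charge $-24$ to every other
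vertex. It suffices to show that the following rules leave every vertex $y$
with a final charge $f(y)\ge0$.

\medskip
\noindent\textbf{Discharging Rules}
\begin{enumerate}
\item Each vertex $x\notin\code$ takes $24/d(x)$ from each neighbor in
$\code$, with one exception: if $d(x)=2$ and exactly one of the two neighbors
is a 1-cluster, then $x$ takes $9$ from the 1-cluster and $15$ from the other.
\item Each leaf takes $5$ from its neighbor in $\code$.
\item Each poor vertex that is not needy chooses one sponsored link containing
it, and takes $3$ from one sponsor of that link.
\item Each needy vertex takes $1$ from each of its helpers.
\end{enumerate}

The following lemmas are proved in Section~3.

\begin{lemma}\label{link}
For every link, the vertices $u$, $w$, and $w'$ are in $\code$.
\end{lemma}

\begin{lemma}\label{shoulder}
Every shoulder has a leaf as a partner, and so is not poor. No vertex is a
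shoulder of two needy vertices.
\end{lemma}

\begin{lemma}\label{two}
Every needy vertex has at least two helpers, and no helper is needy.
\end{lemma}

\begin{lemma}\label{load}
A 1-cluster helps at most two needy vertices, and at most one if it is
uncrowded.
\end{lemma}

By Lemma~\ref{link}, no sponsor is a 1-cluster. By the same lemma, every
helper is a partner of a poor vertex, and hence is a 1-cluster.

\medskip
If $x\notin\code$, then $d(x)\ge1$, so $f(x)=0$ by rule~1.

\medskip
Next let $v$ be a 1-cluster. It loses charge only by rules 1 and~4, and by
Proposition~\ref{basic}(a) it gives at most $12$ to each neighbor.
Lemmas~\ref{two} and~\ref{load} now give
\[
f(v)\ \ge\
\begin{cases}
34-(12+12+8)-2=0 & \text{if $v$ is crowded,}\\
34-(12+12+9)-1=0 & \text{if $v$ is uncrowded but not poor,}\\
34-36+3-1=0 & \text{if $v$ is poor but not needy,}\\
34-36+2=0 & \text{if $v$ is needy.}
\end{cases}
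\]

Finally, let $s\in\code$ with $d(s)\ge1$. For a neighbor $t$ of $s$, let the
\emph{cost} of $t$ be the charge that $s$ gives to $t$ by rules 1 and~2, plus
the charge that $s$ pays by rule~3 for links that it sponsors through $t$. The
three costs account for all the charge that $s$ loses.

A link sponsored by $s$ through $t$ is determined by the face containing the
path $ustw$ in Fig.~1, which is one of the two faces on the edge $st$. So
different links use different vertices $u$ and different vertices $w$, and
these are in $\code$ by Lemma~\ref{link}. Hence the number of such links is at
most $d(t)-1$, and also at most the number of code neighbors of $s$ other
than~$t$. Each link costs at most $6$, namely $3$ for each of $v$ and $v'$.

\begin{itemize}
\item Suppose $t\in\code$. If $t$ is a leaf, then there is no such link and
$t$ costs $5$. Otherwise $t$ costs at most $3(d(s)-1)$: for each link, $w$ is
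adjacent to $t$ and so is not a 1-cluster, which means that $v$ is not poor.
\item Suppose $t\notin\code$. For $d(t)=1,2,3$ the cost is at most $24$,
$15+6$, $8+12$, respectively. If $s$ is a leaf, these bounds improve to $24$,
$15$, $8+6$, since a leaf sponsors at most one link through $t$, and none
unless $d(t)=3$.
\end{itemize}

If $d(s)=3$, then $f(s)\ge34-3\cdot6>0$. If $d(s)=2$, then
$f(s)\ge34-24-5-5=0$. If $s$ is a leaf, then by Proposition~\ref{basic}(b,c)
its neighbor in $\code$ costs nothing, and one of its other two neighbors
costs at most $15$. Since $s$ receives $5$ by rule~2, we get
$f(s)\ge34+5-24-15=0$.
\end{proof}

\section{Structural Lemmas}

\begin{proof}[Proof of Lemma~\ref{link}]
None of $h,p,p'$ is in $\code$. So $I(h)\ne\emptyset$ gives $u\in\code$, and
$I(p)\ne I(v)=\{v\}$ gives $w\in\code$. By symmetry, $w'\in\code$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{shoulder}]
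Let $w$ be a shoulder of a needy vertex $v$, as in Fig.~1. The link has no
sponsor. So by Lemma~\ref{link}, if $s\in\code$ then $I(s)=\{s,u\}$ and
$I(t)=\{s,w\}$, and if $s'\in\code$ then $I(s')=\{s',u\}$. If $s\notin\code$,
then $I(u)$ is either $\{u\}=I(h)$ or $\{s',u\}=I(s')$, which is impossible.
Hence $s$ is a leaf, it is a partner of $w$, and $I(t)=\{s,w\}$.

Note that $w$ and $s$ determine $v$. Indeed, they lie on a unique face, $p$ is
the vertex of that face opposite $s$, and $v$ is the neighbor of $p$ off that
face.

Now suppose that $w$ is also a shoulder of a needy vertex $y\ne v$. As $v$ and
$y$ are uncrowded, the sets $I$ of the three neighbors of $w$ are $\{v,w\}$,
$\{y,w\}$, and $\{s,w\}$. Thus $s$ is the only leaf among the partners of $w$.
So the same pair $w,s$ determines both $v$ and $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{two}]
Let $v$ be needy. Each of its three partners lies on exactly one of the three
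faces at $v$, and each of these faces contains at most two partners. Two
partners on one face form a triangle with $v$. A face with exactly one partner
$v'$ is a link, because each of its other four vertices is adjacent to one of
the 1-clusters $v,v'$ or is at distance two from $v$. The shoulder given by
this link is a partner of $v$ other than~$v'$.

Suppose that $v$ is in no triangle. Then each partner of $v$ lies on a link
with $v$, so for each partner there is a shoulder different from it. Hence $v$
has at least two shoulders. Its helpers are exactly its shoulders, and by
Lemma~\ref{shoulder} none is needy.

Suppose instead that $v$ is in a triangle $\{v,w,y\}$. The third partner of
$v$ lies on a link with $v$, so the unique shoulder of $v$ is in the triangle;
say it is $w$. The helpers of $v$ are $w$ and $y$, and $w$ is not needy by
Lemma~\ref{shoulder}. If $y$ were needy, then by the same argument $v$ or $w$
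would be a shoulder of $y$. Lemma~\ref{shoulder} excludes both, since $v$ is
poor and $w$ is already a shoulder of $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{load}]
Suppose that a 1-cluster $w$ helps two needy vertices $v$ and $y$. Two
neighbors of $w$ then have sets $I$ equal to $\{v,w\}$ and $\{y,w\}$. Let $t$
be the third neighbor. It suffices to show that $d(t)=3$, for then $w$ is
crowded and its remaining partners, being adjacent to $t$, are not poor.

Otherwise $I(t)=\{w,z\}$ for some $z\ne w$, and the partners of $w$ are $v$,
$y$, and $z$. By Lemma~\ref{two}, the set $\{w,v,y\}$ is not a triangle, so
every triangle containing $w$ contains $z$. If $z$ is not a 1-cluster, then
$w$ is in no triangle. It is therefore a shoulder of both $v$ and $y$,
contrary to Lemma~\ref{shoulder}. If $z$ is a 1-cluster, then no partner of
$w$ is a leaf, so by Lemma~\ref{shoulder} $w$ is not a shoulder. Now both
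$\{w,z,v\}$ and $\{w,z,y\}$ are triangles. This is impossible, because $w$ and
$z$ lie on only one common face.
\end{proof}

\end{document}
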